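\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cQ}{\mathcal Q}
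\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\title{Apolarity for all powers of the symmetric determinant\\
in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be the generic symmetric determinant of size $N$. We give explicit
generators for the annihilator of $D^k$ under ordinary differentiation,
for all $N$ and $k$ and in every characteristic $p>0$. This extends a
theorem of Xie, which covers $k=1$ and $p$ odd. One may assume $k<p$, and
then three families of relations suffice: the integral relations of degree
$k+1$, the minors of one size, and, when $2k>p$, a family of degree
$2k+3-p$ that has no counterpart for $k=1$. We count the minimal
generators in each degree and give the Hilbert series in closed form.
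The apolar algebra is weak Lefschetz if and only if $Nk\leq2p-2$, and
strong Lefschetz if and only if $Nk<p$. The proofs use the invariant
theory of an orthogonal group in dimension $-2k$ modulo $p$.
\end{abstract}

\section{Introduction and main results}

Fix a field $K$ and an integer $N\geq1$. Let $D$ be the determinant of the
symmetric $N\times N$ matrix $X$ whose entries $x_{ij}$, $i\leq j$, are
independent variables. The ring $S=K[d_{ij}:i\leq j]$ acts on $K[X]$ by
$d_{ij}=d_{ji}=\partial/\partial x_{ij}$. For $k\geq0$ we study
\[
 \fa=\Ann(D^k)=\{f\in S:f(\partial)D^k=0\},\qquad A=S/\fa .
\]

In characteristic zero these are known. Shafiei \cite{Shafiei} treated
$k=1$. Nagaoka and Wachi \cite{NW} treated all $k$: one irreducible
$\GL_N$-module of degree $k+1$ generates $\fa$, and $A$ is strong
Lefschetz. For $k=1$ in odd characteristic $p$, Xie
\cite[Theorem~1.1]{Xie} showed that one must add a minor of size $p-1$ for
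each set of $2p-2$ indices. Here we settle every exponent in every
positive characteristic.

Let $\operatorname{char}K=p>0$. All partial derivatives of $D^p$ vanish,
so $\fa$ depends only on $k$ modulo $p$. We therefore assume $0\leq k<p$
and define $n$ by
\[
 0\leq n<p,\qquad n\equiv-2k\pmod p .
\]
For $p$ odd and $k\geq1$ there are two cases, and in each we also define
an integer $m$:
\[
\begin{array}{lll}
 2k<p:&\quad n=p-2k\text{ is odd},&\quad m=k+1;\\
 2k>p:&\quad n=2p-2k\text{ is even},&\quad m=2k+3-p .
\end{array}
\]
Let $Y$ be the symmetric matrix with entries $y_{ii}=2d_{ii}$ and
$y_{ij}=d_{ij}$ for $i\ne j$. We use three ideals of $S$.

\begin{enumerate}
\item For $\alpha\in\ZZ_{\geq0}^N$ with $|\alpha|=2k+2$, take the
coefficient of $t^\alpha$ in
$\bigl(\sum_{i\leq j}t_it_jd_{ij}\bigr)^{k+1}$, computed over $\ZZ$, and
divide it by the greatest common divisor of its coefficients. Call the
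result $q_\alpha$. The $q_\alpha$ generate the ideal $Q$.
\item The minors of $Y$ of size $n+1$ generate the ideal $I$.
\item Let $C=(c_{ij})$ be a generic alternating $N\times N$ matrix, and
write $\det(1-tCY)^{-1}=\sum_jh_j(CY)t^j$. If $2k>p$, the coefficients of
$h_m(CY)$, as a polynomial in the $c_{ij}$, generate the ideal $P$.
Otherwise $P=0$.
\end{enumerate}

\begin{theorem}[Apolar ideal]\label{thm:ideal}
For every prime $p$, every $0\leq k<p$ and every $N$,
\[
 \Ann(D^k)=Q+I+P .
\]
For $k=p-1$ the summand $P$ can be omitted.
\end{theorem}

Write $s_\lambda(N)$ for the dimension of the Schur module of $\GL_N$ of
shape $\lambda$. It is zero if $\lambda$ has more than $N$ rows.

\begin{theorem}[Minimal generators]\label{thm:minimal}
Let $p\geq5$ and $1\leq k<p$. The ideal $\Ann(D^k)$ has a minimal
generating set made up of the following elements.
\begin{enumerate}
\item In degree $k+1$: all the $q_\alpha$ if $2k+2<p$, and those with
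$\max_i\alpha_i\geq p$ if $2k+2>p$.
\item In degree $n+1$: minors of $Y$, whose number is
\[
 \begin{cases}
 s_{(2^{n+1})}(N),&n\leq p-3,\\[2pt]
 \binom N{2p-2},&n=p-2,\\[2pt]
 N\binom N{2p-1}-2\binom N{2p},&n=p-1.
 \end{cases}
\]
\item In degree $m$, if $p/2<k\leq p-2$: exactly $s_{(m,m)}(N)$
coefficients of $h_m(CY)$.
\end{enumerate}
\end{theorem}

For $k=1$ one has $n=p-2$, the $q_\alpha$ are Shafiei's quadrics, and we
recover Xie's presentation. For $p=2$ and $k=1$ the ideal is generated by
the $d_{ii}^2$ and the $d_{ij}$ with $i<j$. For $p=3$ it is generated in
the single degree $k+1$, so the next theorem gives the number of
generators.

For $J\subseteq\{0,\dots,(p-1)/2\}$ put
\[
 \kappa_j=2\cos\frac{2\pi j}p,\qquad
 v_J=p^{-|J|}\prod_{\substack{i,j\in J\\i<j}}(\kappa_i-\kappa_j)^2,\qquad
 \pi_J(t)=\prod_{j\in J}(1-\kappa_jt+t^2).
\]

\begin{theorem}[Hilbert series]\label{thm:hilbert}
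Let $p$ be odd and $1\leq k<p$. If $n=2r+1$, then
$\sum_j(\dim A_j)t^{2j}$ is the even part of
\begin{equation}\label{eq:odd}
 \sum_{|J|=r,\ 0\notin J}v_J\,\pi_J(1)
 \left(\frac{1-t^p}{(1-t)\pi_J(t)}\right)^N .
\end{equation}
If $n=2r\geq4$, it is the even part of
\begin{equation}\label{eq:even}
 \sum_{|J|=r}\frac{v_J}{2^{|J\cap\{0\}|}}
 \left(\frac{(1-t^p)^2}{\pi_J(t)}\right)^N
 +\sum_{\substack{|J|=r-1\\0\notin J}}
 \frac{v_J\,\pi_J(1)\pi_J(-1)}2
 \left(\frac{1-t^{2p}}{(1-t^2)\pi_J(t)}\right)^N .
\end{equation}
If $n=2$, then $\dim A_j=\binom{\tau_j+1}2$, where
$\sum_j\tau_jt^j=(1+t+\dots+t^{p-1})^N$.
\end{theorem}

The algebra $A$ is \emph{weak Lefschetz} if some linear form multiplies
with maximal rank in every degree. It is \emph{strong Lefschetz} if all
powers of some linear form do so.

\begin{theorem}[Lefschetz properties]\label{thm:lefschetz}
For every prime $p$ and $0\leq k<p$, the algebra $A$ is weak Lefschetz if
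and only if $Nk\leq2p-2$, and strong Lefschetz if and only if $Nk<p$. In
both ranges one can use $\ell=d_{11}+\dots+d_{NN}$.
\end{theorem}

Xie's proof uses tilting modules for $\SL_2$ inside an exterior algebra.
The analogous group for $D^k$ is $\Sp_{2k}$, whose Coxeter number exceeds
$p$ once $2k>p$. We use $\Or_n$, whose Coxeter number is always less than
$p$. The multilinear part of $\fa/I$ is the radical of the pairing on
$\Or_n$-invariant tensors, and we show that one explicit tensor generates
this radical. Polarization only reaches polynomials in which each index
occurs fewer than $p$ times. An action of $\mathfrak{sl}_2$ at each index
reduces the general case to that one.

The idea of describing $\fa$ by negligible morphisms, and the diagram
argument that ends the proof of Proposition~\ref{prop:radical}, come from
\cite{Xie}. That negligible tilting modules are generated by modules on
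the wall of the fundamental alcove is a known principle; see
\cite{Ostrik,Bodish} for quantum groups. We prove the version we need.
In characteristic zero, $A$ is the simple $\Sp_{2N}$-module of highest
weight $k\omega_N$ \cite{NW}. The modular characters for this weight were
found by Foulle \cite{Foulle} for $k\leq(p-3)/2$, using dual pairs and
the Verlinde formula, and by Zalesski and Suprunenko \cite{ZS} for
$k=(p-1)/2$; see also \cite{GiM}. Formula \eqref{eq:odd} should be
regarded as an apolar form of those results. We know of no earlier
version of \eqref{eq:even}.

\section{The matching model and its orthogonal pairing}

All our assertions are unaffected by field extension, so we take $K$
algebraically closed. Unless stated otherwise, $p$ is odd and $k\geq1$.
Then $S=K[Y]$ and $1\leq n<p$.

As in \cite{Xie}, we call the indices \emph{vertices} and give $y_{ij}$
the \emph{vertex degree} $e_i+e_j\in\ZZ^N$. A subscript $\mu\in\ZZ^N$
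denotes the part of vertex degree $\mu$. For a perfect matching $M$ of
$[2s]$ and a map $\iota:[2s]\to[N]$, put
$y^\iota_M=\prod_{\{a,b\}\in M}y_{\iota(a)\iota(b)}$. Every monomial has
this form. When $\iota$ is the identity we write $y_M$, and we call linear
combinations of the $y_M$ \emph{multilinear}. Let $c(M,M')$ be the number
of cycles in the union of two matchings.

The entries $z_{ij}$, $i\leq j$, of $Z=X^{-1}$ are algebraically
independent. Define
\[
 \Psi(f)=D^{-k}f(\partial)D^k,\qquad\text{so that}\qquad\fa=\ker\Psi .
\]
The following identity is a version of the moment formula for real
Wishart matrices \cite{GLM}.

\begin{lemma}[Matching formula]\label{lem:matching}
Over $\ZZ$, with $M'$ running through the perfect matchings of $[2s]$,
\begin{equation}\label{eq:matching}
 \Psi(y_M^\iota)=(-1)^s\sum_{M'}(-2k)^{c(M,M')}z^\iota_{M'} .
\end{equation}
\end{lemma}

\begin{proof}
For all indices, equal or not,
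\[
 y_{ij}D^k=2kz_{ij}D^k,\qquad y_{ij}z_{uv}=-z_{ui}z_{jv}-z_{uj}z_{iv}.
\]
Induct on $s$ by adding a pair $\{a,b\}$ to $M$. Differentiating $D^k$
gives the matchings that contain $\{a,b\}$, with one more cycle.
Differentiating the factor of a pair $\{u,v\}\in M'$ replaces that pair by
$\{u,a\},\{b,v\}$ or by $\{u,b\},\{a,v\}$. This keeps the number of
cycles and produces each remaining matching once.
\end{proof}

Call a family of subspaces of $S$, one for each $N$, \emph{stable} if it
is preserved by all substitutions $Y\mapsto g^{\mathsf T}Yg$ with $g$ a
rectangular matrix. A stable family is graded by vertex degree. Expanding
\eqref{eq:matching} in each of its $2s$ positions shows that $\Psi$
commutes with substitutions made simultaneously in $Y$ and $Z$. Hence
$\fa$ is stable.

Let $\cQ,\cI,\cP$ be the linear spans of the given generators of $Q,I,P$.
These spans, and hence the ideals, are stable. For $\cI$ this is the
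Cauchy--Binet formula. For $\cP$ it follows from
$h_m(Cg^{\mathsf T}Yg)=h_m(gCg^{\mathsf T}Y)$. For $\cQ$, take $g$ with
indeterminate entries. Over $\QQ$ the substitution sends $q_\alpha$ to
some $\sum_\beta b_\beta(g)q_\beta$. It is defined over $\ZZ[g]$ in the
variables $d_{ij}$, and the $q_\beta$ are primitive and have distinct
vertex degrees, so $b_\beta\in\ZZ[g]$.

\begin{lemma}[Polarization]\label{lem:polar}
Suppose $|\mu|=2s$ and all $\mu_i<p$. Choose $\iota:[2s]\to[N]$ with fibres
of sizes $\mu_i$, and let $\fS_\mu\subseteq\fS_{2s}$ be the group
preserving each fibre. For every stable family, the specialization
$y_M\mapsto y_M^\iota$ maps the $\fS_\mu$-invariants of its multilinear
part isomorphically onto its part of vertex degree $\mu$. The same holds
for a quotient of stable families.
\end{lemma}

\begin{proof}
Substitute $\sum_{\iota(a)=i,\,\iota(b)=j}y_{ab}$ for $y_{ij}$ and take
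the multilinear part. This preserves stable families and sends
$y_M^\iota$ to $\sum_{\sigma\in\fS_\mu}y_{\sigma M}$. After division by
the unit $|\fS_\mu|$ it is the inverse map. Taking $\fS_\mu$-invariants is
exact, which gives the last assertion.
\end{proof}

Let $V$ be an $n$-dimensional space with a nondegenerate symmetric form,
and let $G=\Or(V)$. Consider
\[
 \gamma:S\longrightarrow K[V^N]^G,\qquad y_{ij}\longmapsto(v_i,v_j).
\]
By the fundamental theorems of De Concini and Procesi
\cite[\S5]{DP}, which hold in every characteristic other than two,
$\gamma$ is surjective with kernel $I$. We use the form to regard $\gamma(y_M)$ as a
tensor. These tensors span $(V^{\otimes2s})^G$. Let $\cR_s$ be the radical
of the induced form on this space of invariants.

\begin{proposition}\label{prop:pairing}
A multilinear $f$ of degree $s$ lies in $\fa$ if and only if
$\gamma(f)\in\cR_s$. Moreover $Q+I+P\subseteq\fa$.
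\end{proposition}

\begin{proof}
Contracting along each cycle gives
$(\gamma(y_M),\gamma(y_{M'}))=n^{c(M,M')}$, the Gram matrix studied in
\cite{HW}. Since $n=-2k$ in $K$, the coefficient of $z_{M'}$ in $\Psi(f)$
is $(-1)^s(\gamma(f),\gamma(y_{M'}))$. This proves the first assertion.
A minor of size $n+1$ with disjoint row and column sets is multilinear and
is killed by $\gamma$. Every other minor of that size is a specialization
of it, so $I\subseteq\fa$.

The operator $\sum_{i\leq j}t_it_jd_{ij}$ differentiates in the direction
of the rank-one matrix $(t_it_j)$, along which $D$ has degree at most one.
Thus $q_\alpha$ kills $D^k$ over $\ZZ$, and $Q\subseteq\fa$.

Now let $2k>p$, so that $m$ is even and $m\geq4$. We may assume $N\geq2$.
Put $U=\QQ^N$, and let $\cP_\QQ$ be the rational span of the coefficients
of $h_m(CY)$. It is a quotient of the $\GL(U)$-module
$\Sym^m(\bigwedge^2U)$, so its constituents have columns of even length
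\cite[I.5, Example~5]{Mac}. Since $h_m(CY)=\tr(\Sym^mC\cdot\Sym^mY)$, it
also lies in the span of the entries of $\Sym^mY$. That span is a quotient
of $\Sym^mU\otimes\Sym^mU$, which is multiplicity free and involves only
shapes with at most two rows. Hence $\cP_\QQ$ is irreducible of shape
$(m,m)$. It contains the coefficient of $c_{12}^m$, namely
\[
 \Delta=(y_{12}^2-y_{11}y_{22})^{m/2}.
\]
By \eqref{eq:matching} we may compute $\Psi(\Delta)$ with $N=2$. In that
case direct differentiation gives $\det(Y)D^j=(2j+1)(2j)D^{j-1}$, so
\[
 \Psi(\Delta)=b\,\Delta(Z),\qquad b=(2k+1)(2k)\cdots(2k-m+2).
\]
By equivariance, $\Psi(f)=b\,f(Z)$ for all $f\in\cP_\QQ$. The last factor
of $b$ is $p-1$ and the first exceeds $p$, so $p\mid b$. Applying this to
the integral generators of $P$ gives $P\subseteq\fa$.
\end{proof}

\section{The apolar algebra at a single vertex}

The polynomial $D^k$ has degree $2k$ at every vertex, so $A_\mu=0$ unless
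all $\mu_i\leq2k$. In this section we pass from that range to the range
$\mu_i\leq k$, where Lemma~\ref{lem:polar} applies. The first result
extends the Boolean decomposition of \cite[Proposition~6.2]{Xie}.

\begin{proposition}[Diagonal decomposition]\label{prop:strings}
As a multigraded $K[d_{11},\dots,d_{NN}]$-module, $A$ is a direct sum of
modules
\[
 B_\nu=K[d_{11},\dots,d_{NN}]/(d_{ii}^{\,k-\nu_i+1}:1\leq i\leq N),
 \qquad \nu\in\{0,\dots,k\}^N,
\]
with $B_\nu$ generated in vertex degree $\nu$. In particular, if
$\mu_i=k-a$ with $a\geq0$, then $d_{ii}^a:A_\mu\to A_{\mu+2ae_i}$ is
bijective.
\end{proposition}

\begin{proof}
Identify $A$ with $\Psi(S)\subseteq K[Z]$. Then $d_{ii}$ acts as
$E_i=kz_{ii}-\delta_i$, where $\delta_i$ is the derivation with
$\delta_iz_{uv}=z_{ui}z_{iv}$. The operator
$F_i=\partial/\partial z_{ii}$ also preserves $\Psi(S)$, because
\eqref{eq:matching} gives
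\[
 F_i\Psi(y_M^\iota)=-\sum_{\substack{a<b\\\iota(a)=\iota(b)=i}}
 w_{ab}\,\Psi(y^\iota_{M/ab}).
\]
Here $M/ab$ is obtained by deleting $a,b$ and, unless they were matched to
each other, matching their partners. The scalar $w_{ab}$ is $-2k$ if
$\{a,b\}\in M$ and $1$ otherwise. The derivation $[F_i,\delta_i]$
multiplies $z_{uv}$ by its degree at $i$. Hence $[F_i,E_i]=k-\mu_i$ on
$A_\mu$. Operators belonging to different vertices commute.

It is therefore enough to treat one vertex at a time. Let
$W=\bigoplus_{a=0}^{2k}W_a$ be finite-dimensional, with operators $E,F$ of
degrees $2,-2$ and $[F,E]=k-a$ on $W_a$. We claim that $W$ is a direct sum
of strings $w,Ew,\dots,E^{k-a}w$, where $w\in W_a\cap\ker F$ and
$a\leq k$, and that the initial vectors span $\ker F$. The proposition
follows by applying the claim to $A$ at the first vertex, then to the
graded pieces of $\ker F_1$ at the second vertex, and so on.

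For $0\ne w\in W_a\cap\ker F$ we have
\begin{equation}\label{eq:sl2}
 FE^{j+1}w=(j+1)(k-a-j)E^jw .
\end{equation}
Take $j$ maximal with $E^jw\ne0$. Then $a+2j\leq2k$, and $p$ divides
$(j+1)(k-a-j)$. If $p\mid j+1$, then $j=k=p-1$ and $a=0$. Otherwise $p$
divides $k-a-j$, whose absolute value is at most $k$. In both cases
$j=k-a$. For smaller $j$ the scalar in \eqref{eq:sl2} is a unit. The same
argument applies with $E$ and $F$ exchanged and $a$ replaced by $2k-a$.

We may assume that all degrees in $W$ have the same parity. If $a$ is the
lowest degree, the preceding paragraph shows that $2k-a$ is the highest.
It follows that $W$ is the direct sum of $\bigoplus_jE^jW_a$ and
$\bigoplus_j\ker(F^j:W_{a+2j}\to W_a)$. Both summands are preserved by $E$
and $F$, and the first is a sum of strings. Induction on $\dim W$ proves
the claim.
\end{proof}

\begin{lemma}\label{lem:leading}
If $\alpha_1\geq k+1$, there are $b\in K^\times$ and $g\in S$ with
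\begin{equation}\label{eq:leading}
 q_\alpha=d_{11}^{\,\alpha_1-k-1}
 \Bigl(b\prod_{j>1}d_{1j}^{\,\alpha_j}+d_{11}g\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
A monomial of vertex degree $\alpha$ has at most $2k+2-\alpha_1$ factors
$d_{1j}$ with $j>1$. So it has at least $\alpha_1-k-1$ factors $d_{11}$,
with equality only for the monomial displayed. Before division by their
greatest common divisor, the coefficients are multinomial coefficients
with top entry $k+1$. If $k+1<p$, they are all prime to $p$. If $k+1=p$,
they are divisible by $p$ exactly once, except at the $p$th power of a
variable. Such a power has $\alpha_1\geq p$ only if it is $d_{11}^p$ or
$d_{1j}^p$, and then it is the displayed monomial. In all cases that
monomial has a coefficient of least $p$-adic valuation, so $b\neq0$.
\end{proof}

\begin{corollary}\label{cor:reduce}
If $\mu_i=k+a$ with $a>0$, then
$\fa_\mu\subseteq Q+d_{ii}^{\,a}\,\fa_{\mu-2ae_i}$.
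\end{corollary}

\begin{proof}
Take $i=1$. A product of $k+1$ variables that all involve the vertex $1$
is the displayed monomial in some relation \eqref{eq:leading}. Modulo $Q$
it can be replaced by monomials with more factors $d_{11}$. Hence $S_\mu$
is spanned modulo $Q$ by monomials in which at most $k$ factors involve
the vertex $1$. These monomials are divisible by $d_{11}^a$, and there are
none if $a>k$. If $f\in\fa_\mu$ and $f\equiv d_{11}^ag$ modulo $Q$, then
$d_{11}^ag\in\fa$, and Proposition~\ref{prop:strings} gives $g\in\fa$.
\end{proof}

\section{One tensor generates the radical}

For $n\leq2$ the group $G$ is linearly reductive. The invariants of
$V^{\otimes2s}$ are then orthogonal to a complementary submodule, so
$\cR_s=0$. Assume now that $n\geq3$. Then $2\leq m<p$.

Define a multilinear polynomial $\Theta$ on $2m$ vertices as follows. For
$n$ odd, let $\Theta=q_{(1,\dots,1)}=\sum_My_M$. For $n$ even, let
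$\Theta$ be the coefficient of $c_{12}c_{34}\cdots c_{2m-1,2m}$ in
$h_m(CY)$. In the even case, exchanging the vertices $2i-1$ and $2i$
changes the sign of $\Theta$.

\begin{lemma}\label{lem:theta}
The tensor $\theta=\gamma(\Theta)$ is a nonzero element of $\cR_m$.
\end{lemma}

\begin{proof}
It lies in $\cR_m$ by Proposition~\ref{prop:pairing}. Choose isotropic
vectors $u,u'$ with $(u,u')=1$, and evaluate at $(u,u',\dots,u,u')$. For
$n$ odd the value is $m!$. For $n$ even, set $c_{2i-1,2i}=t_i$ and set the
other $c_{ij}$, $i<j$, equal to zero. The nonzero eigenvalues of $CY$ are
then $\pm\sum t_i$. Thus $h_m(CY)=(\sum t_i)^m$, and the value is again
$m!$, which is a unit.
\end{proof}

Put $r=\lfloor n/2\rfloor$. Define the \emph{level} of a weight
$\lambda\in\ZZ^r$ of $\SO(V)$ by
\[
 \|\lambda\|=\max_i|\lambda_i|\quad(n\text{ odd}),\qquad
 \|\lambda\|=\max_{i\ne j}(|\lambda_i|+|\lambda_j|)\quad(n\text{ even}).
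\]
The level of a module is the largest level of its weights. Tensoring with
$V$ raises it by at most one. Since $\rho_i=n/2-i$, every dominant weight
satisfies
\[
 \max_{\beta>0}\,\langle\lambda+\rho,\beta^\vee\rangle=
 \begin{cases}p+2(\|\lambda\|-m),&n\text{ odd},\\
 p+\|\lambda\|-m,&n\text{ even}.\end{cases}
\]
So the dominant weights of level less than $m$ are those inside the
fundamental alcove, and those of level $m$ lie on its upper boundary. We
use three standard facts.

\begin{enumerate}
\item[(a)] For $\|\lambda\|\leq m$ the Weyl module is the simple module
$L(\lambda)$, and there are no nonsplit extensions among these modules
\cite[II.5.6, II.2.12, II.6.17]{Jantzen}. As $[G:\SO(V)]=2$ is a unit,
$G$-modules of level at most $m$ are semisimple.
\item[(b)] A simple $G$-module restricts to some $L(\lambda)$ or, for $n$
even and $\lambda_r\ne0$, to
$L(\lambda)\oplus L(\lambda_1,\dots,\lambda_{r-1},-\lambda_r)$. If its
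level is less than $m$, Weyl's formula shows that its dimension is prime
to $p$.
\item[(c)] Let $\lambda,\lambda'$ be dominant of level $m$, with
$\lambda'$ in the closure of the facet of $\lambda$. The translation
functor sends $L(\lambda)$ to $L(\lambda')$ \cite[II.7.11]{Jantzen}. In
particular $L(\lambda')$ is a summand of $L(\lambda)\otimes B$ for some
finite-dimensional $\SO(V)$-module $B$.
\end{enumerate}

\begin{proposition}[The invariant radical]\label{prop:radical}
The space $\cR_s$ is zero for $s<m$. For $s\geq m$ it is spanned by the
tensors obtained from $\theta\otimes\gamma(y_M)$ by permuting factors,
where $M$ is a matching of $2s-2m$ points.
\end{proposition}

\begin{proof}
Identify $(V^{\otimes2s})^G$ with $\operatorname{End}_G(V^{\otimes s})$,
taking the first $s$ factors as inputs. Then $\cR_s$ is the radical of the
trace form. Suppose $s\leq m$ and $0\neq f\in\cR_s$. By (a), $f$ is nonzero
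on some simple summand $T$ of $V^{\otimes s}$, and $1_T=gfg'$ for suitable
$G$-maps $g,g'$. Taking traces gives $p\mid\dim T$. By (b), $T$ has level
$m$, so $s=m$. This proves the first assertion. Fix such a module $T$ for
$f=\theta$.

We work with summands of finite sums of tensor powers of $V$. Let $\cJ$
consist of the sums of $G$-maps of the form $g(\theta\otimes1)g'$. It is a
tensor ideal containing $1_T$.

\emph{Step 1: $1_{T'}\in\cJ$ for every simple summand $T'$ of level $m$
of a tensor power.} If $n\ne4$, the root system is irreducible, and all
dominant weights of level $m$ lie in one facet. If $n=4$, they lie on the
two walls $\lambda_1\pm\lambda_2=m$, which meet at $(m,0)$. The submodule
of $V^{\otimes m}$ with highest weight $(m,0)$ is generated by a tensor
$u^{\otimes m}$, so it consists of symmetric tensors. It is killed by
$\theta$, which is alternating in its first two inputs. Therefore $T$
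restricts to $L(\lambda_1,\lambda_2)\oplus L(\lambda_1,-\lambda_2)$ with
$\lambda_2\ne0$, and has a highest weight in the interior of each wall.

In either case (c) shows that, over $\SO(V)$, the module $T'$ is a summand
of some $T\otimes B$. The contraction $T\otimes T^*\otimes T'\to T'$
splits when $T'=T\otimes B$, by coevaluation, and hence also when $T'$ is
a summand of $T\otimes B$. Averaging over $G/\SO(V)$ makes the splitting
$G$-equivariant. Thus $1_{T'}\in\cJ$.

\emph{Step 2: $V^{\otimes j}=W\oplus W'$ with $W$ semisimple of level less
than $m$ and $1_{W'}\in\cJ$.} This holds for $j=0$. If it holds for $j$,
then $W\otimes V$ is semisimple by (a), and Step~1 applies to its summands
of level $m$. So it holds for $j+1$.

\emph{Step 3.} View $f\in\cR_s$ as a map $K\to V^{\otimes2s}=W\oplus W'$.
Every invariant functional kills $f$, so its component in the semisimple
module $W$ is zero. Hence $f\in\cJ$. By the first fundamental theorem, $f$
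is a linear combination of diagrams that contain one copy of $\theta$ and
otherwise only strands. A strand joining two positions of $\theta$
contracts it to an element of $\cR_{m-1}=0$. In every other diagram the
$2m$ positions of $\theta$ lead to distinct outputs, the remaining outputs
are matched, and closed loops contribute scalars. Thus $f$ lies in the
stated span. The reverse inclusion follows from
Proposition~\ref{prop:pairing}, because $\fa$ is an ideal.
\end{proof}

\begin{corollary}\label{cor:small}
Suppose all $\mu_i<p$. Then $\fa_\mu$ is contained in $I$ if $n\leq2$, in
$I+Q$ if $n$ is odd, and in $I+P$ if $n$ is even.
\end{corollary}

\begin{proof}
For multilinear elements this follows from $\ker\gamma=I$ and
Propositions~\ref{prop:pairing} and~\ref{prop:radical}, or from $\cR_s=0$
when $n\leq2$. The ideals involved are stable, so Lemma~\ref{lem:polar}
gives the general case.
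\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ideal}]
If $k=0$, the $q_\alpha$ are the variables and the theorem is clear. Let
$p=2$ and $k=1$, so that $n=0$ and $I=(d_{ij}:i<j)$. For $i<j$ the
derivative $d_{ij}D$ is twice a cofactor and vanishes. The squarefree
monomials in the $d_{ii}$ send $D$ to the principal minors, which are
linearly independent. Hence $\fa=I+(d_{11}^2,\dots,d_{NN}^2)=I+Q$.

Let $p$ be odd and $k\geq1$. One inclusion is in
Proposition~\ref{prop:pairing}. We prove $\fa_\mu\subseteq Q+I+P$ by
induction on $|\mu|$. If some $\mu_i>k$, apply
Corollary~\ref{cor:reduce} and the induction hypothesis. Otherwise all
$\mu_i\leq k<p$, and Corollary~\ref{cor:small} applies. For $k=p-1$ we
have $n=2$, and $P$ is never used.
\end{proof}

\section{Minimal generators}

In this section $p\geq5$. We use the following case of James's theorem on
two-row shapes \cite[Theorem~24.15]{James}. The Specht module of shape
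$(a,a)$ is simple in characteristic $p$ when $a\leq p-2$. When $a=p-1$ or
$a=p$ it has exactly two composition factors. One of them, which we call
\emph{small}, is trivial for $a=p-1$; for $a=p$ it is the
$(2p-2)$-dimensional factor of the permutation module $K^{2p}$. Tensoring
with the sign gives the factors for the shape $(2^a)$.

Over $\QQ$, the minors of size $a$ span the irreducible module of shape
$(2^a)$, and $\cP_\QQ$ has shape $(m,m)$. So the multilinear parts of
$\cI$ and $\cP$ are quotients of reductions of lattices in the
corresponding rational Specht modules. All vertex degrees in $\cI$, and in
$\cP$ when $n\geq4$, have entries less than $p$. By
Lemma~\ref{lem:polar}, the dimension of a stable quotient of either space
is determined by the composition factors of its multilinear part. If all
factors of the Specht module of shape $\lambda$ survive, the dimension is
$s_\lambda(N)$.

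\begin{lemma}\label{lem:minP}
If $n\geq4$ is even, then $\cP\cap I=0$ and $\dim\cP=s_{(m,m)}(N)$.
\end{lemma}

\begin{proof}
We show that all factors survive in $\cP/(\cP\cap I)$. This quotient
contains the class of $\Theta$, which is nonzero by
Lemma~\ref{lem:theta}. That suffices if $m\leq p-2$. Let $m=p-1$. A
transposition changes the sign of $\Theta$, so the nontrivial factor
survives. The Specht module has a single line of
$\fS_m\times\fS_m$-invariants, and the trivial factor accounts for it.
Since $\Delta$ has vertex degree $(m,m)$ and $\gamma(\Delta)\neq0$, the
trivial factor survives too.
\end{proof}

\begin{lemma}\label{lem:minI}
The dimension of $\overline\cI=\cI/(\cI\cap(Q+P))$ is the number in
Theorem~\ref{thm:minimal}(2). If $n\leq p-3$, then $\overline\cI=\cI$.
\end{lemma}

\begin{proof}
Put $a=n+1\leq p$, and let $\Phi$ be the multilinear minor with rows
$1,\dots,a$ and columns $1',\dots,a'$. We first show $\Phi\notin Q+P$,
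using the exterior model of \cite[Section~2]{Xie}. It sends $d_{ii}$ to
$\xi_i\eta_i$ and $d_{ij}$ to $\xi_i\eta_j+\xi_j\eta_i$, where the $\xi_i$
and $\eta_i$ generate an exterior algebra. Over $\QQ$ this map is
equivariant and kills $d_{11}^{k+1}$, and also $\Delta$ when $2k>p$. It
therefore kills the irreducible modules they generate. So it kills the
generators of $Q+P$ over $\ZZ$, and hence over $K$. In the image of
$\Phi$, the monomial
$\xi_1\eta_2\cdots\eta_a\eta_{1'}\xi_{2'}\cdots\xi_{a'}$ receives the same
contribution $\pm1$ from each bijection that matches $1$ with $1'$. Its
coefficient is $\pm(a-1)!\neq0$.

This proves the lemma for $a\leq p-2$. Let $a\in\{p-1,p\}$. The Specht
module of shape $(2^a)$ has a line of $\fS_2^a$-invariants, while its
small factor has none. We show below that the principal minor of size $a$
lies in $Q+P$. Then $\overline\cI$ vanishes in vertex degree $(2^a)$, so
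its multilinear part is the small factor. For $a=p-1$ this is the sign
representation, and the dimension is $\binom N{2p-2}$. For $a=p$ its class
is $[\sgn\otimes K^{2p}]-2[\sgn]$, and the dimension is
$N\binom N{2p-1}-2\binom N{2p}$.

If $a=p-1$, then $k=1$. Applying Corollary~\ref{cor:reduce} at each vertex
gives $\fa_{(2^a)}\subseteq Q$, as required.

If $a=p$, then $m=4$. We \emph{glue} two vertices of a matching by
identifying them and following the resulting path; a closed loop is
replaced by the scalar $n$. Under $\gamma$ this operation becomes
contraction. Gluing two vertices of $\Phi$, or two vertices of $\Theta$,
gives zero. Indeed, the result is killed by $\gamma$, because
$\gamma(\Phi)=0$ and $\cR_3=0$, and it has degree at most $n$.

Glue the vertices $5,6,7,8$ of $\Theta$ to the vertices $1,2,1',2'$ of
$\Phi$. Expanding $\Phi$ into matchings shows that the result is a sum of
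multiples of relabelled copies of $\Theta$, so it lies in $P$. Now expand
$\Theta$ instead. Only the matchings that pair $\{1,2,3,4\}$ with
$\{5,6,7,8\}$ contribute, and each gives a relabelled copy of $\Phi$.
Specialize the vertices $1,2,3,4$ of $\Theta$ to $1,2,1,2$, and both $i$
and $i'$ to $i$ for $i\geq3$. Each copy of $\Phi$ becomes zero or the
principal minor up to sign. Since $\Theta$ is alternating in $5,6$ and in
$7,8$, the total coefficient of the principal minor is
\[
 4\,\theta(u_1,u_2,u_1,u_2,u_1',u_2',u_1',u_2'),
\]
where $u_1,u_2$ and $u_1',u_2'$ are dual bases of two totally isotropic
planes. Evaluate this as in Lemma~\ref{lem:theta}. Here
$\det(1-CY)=(1+(t_1+t_2)(t_3+t_4))^2$, so
$h_4(CY)=3(t_1+t_2)^2(t_3+t_4)^2$, and the value of $\theta$ is $12$. As
$48$ is a unit, the principal minor lies in $P$.
\end{proof}

\begin{lemma}\label{lem:minQ}
The $q_\alpha$ listed in Theorem~\ref{thm:minimal}(1) are linearly
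independent modulo $I+P$ if $k\leq p-2$, and modulo $I$ if $k=p-1$.
\end{lemma}

\begin{proof}
Their vertex degrees are distinct, so it suffices to show that each is
nonzero in the quotient. Let $k\leq p-2$. No nonzero element of $I+P$
involves only one vertex. Hence the image of the $\GL_N$-module $\cQ$ in
$S/(I+P)$ contains the nonzero highest weight vector $d_{11}^{k+1}$, and
the simple module of highest weight $(2k+2)$ is a composition factor. If
$2k+2<p$, that module is $\Sym^{2k+2}K^N$. Otherwise Steinberg's tensor
product theorem \cite[II.3.17]{Jantzen} identifies it with the tensor
product of $\Sym^{2k+2-p}K^N$ and the Frobenius twist of $K^N$. In both
cases its weights are the listed $\alpha$, and $\cQ_\alpha=Kq_\alpha$.

Let $k=p-1$ and, say, $\alpha_1\geq p$. Apply $\gamma$ to
\eqref{eq:leading}. The first factor is nonzero. The second takes the
value $b\ne0$ at $(u,u',\dots,u')$, with $u,u'$ isotropic and $(u,u')=1$.
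Thus $\gamma(q_\alpha)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
Take the listed $q_\alpha$, minors giving a basis of $\overline\cI$, and,
if $n\geq4$ is even, coefficients giving a basis of $\cP$. Their numbers
are as stated.

They generate $\fa$. Some $q_\alpha$ are omitted only when $n=1$ or $n$ is
even. By Corollary~\ref{cor:small}, the omitted ones lie in $I$ if
$n\leq2$ and in $I+P$ otherwise. If $n\leq p-3$, the chosen minors
generate $I$, and we are done. If $n=p-2$, no $q_\alpha$ is omitted. If
$n=p-1$, the omitted ones have degree less than $n+1$ and so lie in $P$.
In the last two cases the chosen elements generate an ideal containing
$Q+P$, and hence containing $I$.

For minimality, suppose a homogeneous linear combination of the chosen
elements lies in $S_+\fa$, where $S_+$ is the ideal of the variables. In
degree $n+1$ we have $S_+\fa\subseteq Q+P$, so no minor occurs. In degree
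$k+1$ we have $S_+\fa\subseteq I+P$, and $S_+\fa\subseteq I$ if $k=p-1$.
By Lemma~\ref{lem:minQ}, no $q_\alpha$ occurs. Finally, for even $n\geq4$
we have $m\leq k+1$, so $S_+\fa\subseteq I$ in degree $m$. By
Lemma~\ref{lem:minP}, the combination is trivial.
\end{proof}

\section{Hilbert series and examples}

We recall the modular Verlinde formula \cite{GeM,AP}. Let $3\leq n<p$, and
let $W$ be a summand of a sum of tensor powers of $V$. Then $W$ is a
tilting module for $\SO(V)$. Write $\ch W=\sum_\nu w_\nu\chi_\nu$ in terms
of Weyl characters. For $\lambda$ inside the fundamental alcove, the
multiplicity $[W:L(\lambda)]$ of $L(\lambda)$ as a direct summand is
$\sum_x\sgn(x)w_{x\cdot\lambda}$. The sum is over the elements $x$ of the
affine Weyl group with $x\cdot\lambda$ dominant. By Weyl's character
formula it follows that
\begin{equation}\label{eq:verlinde}
 \ch W(g)=\sum_{\lambda\text{ inside the alcove}}
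 [W:L(\lambda)]\,\chi_\lambda(g)
\end{equation}
for every regular $g\in\SO_n(\mathbb C)$ with $g^p=1$.

For a root system $\Sigma$ of type $B_r$, $C_r$ or $D_r$, in its usual
coordinates and with Weyl group $\mathcal W$, put
\[
 \eps_\Sigma(f)=\frac1{|\mathcal W|\,p^r}
 \sum_{x_1^p=\dots=x_r^p=1}f(x)\prod_{\beta\in\Sigma}(1-x^\beta),
\]
the sum being over complex points. Only regular points contribute.

\begin{proposition}\label{prop:mult}
Let $n\geq3$, and let $W$ be a $G$-summand of $V^{\otimes2s}$. If
$n=2r+1$, the multiplicity of the trivial $G$-module as a summand of $W$
is $\eps_{B_r}(\ch W)$. If $n=2r$, it is
\[
 \tfrac12\eps_{D_r}(\ch W)+\tfrac12\eps_{C_{r-1}}(\ch W^+-\ch W^-).
\]
Here $W^\pm$ are the eigenspaces of the reflection in a nondegenerate
hyperplane $V'$, regarded as $\SO(V')$-modules.
\end{proposition}

\begin{proof}
Weyl's character formula and orthogonality on $(\ZZ/p)^r$ give
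\begin{equation}\label{eq:orth}
 \eps_\Sigma(\chi_\lambda)=\sum_{\substack{x\in\mathcal W\\
 x(\lambda+\rho)-\rho\in p\ZZ^r}}\sgn(x).
\end{equation}
Let $\Sigma$ be the root system of $\SO(V)$. The weights of $W$ lie in the
root lattice $\ZZ\Sigma$, and $\ZZ\Sigma\cap p\ZZ^r=p\ZZ\Sigma$. The affine
Weyl group acts simply transitively on alcoves. So, for
$\lambda\in\ZZ\Sigma$ inside the fundamental alcove, the condition in
\eqref{eq:orth} forces $\lambda=0$ and $x=1$. By \eqref{eq:verlinde},
$\eps_\Sigma(\ch W)$ counts the trivial $\SO(V)$-summands. For $n$ odd this
finishes the proof, since $G=\SO(V)\times\{\pm1\}$ and $-1$ acts
trivially.

Let $n=2r$. We may assume that $W$ is indecomposable. It suffices to show
that $\eps_{C_{r-1}}(\ch W^+-\ch W^-)$ is $1$ for the trivial module, $-1$
for the determinant, and $0$ otherwise. The restriction of $W$ to $\SO(V)$
is an indecomposable tilting module, or the sum of one with its conjugate
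under the reflection. Let $\lambda$ be the highest weight of that
indecomposable module.

Suppose $\|\lambda\|<m$. If $\lambda_r\ne0$, then $W$ is induced from
$\SO(V)$, and $\ch W^+=\ch W^-$. If $\lambda_r=0$, then $W$ is one of the
two extensions to $G$ of the Weyl module, and it lifts to characteristic
zero. By Weyl's formula for the second component of $\Or_n$
\cite[Chapter~VII, \S9]{Weyl}, $\ch W^+-\ch W^-$ is, up to sign, the
character of $\Sp_{2r-2}$ with highest weight
$(\lambda_1,\dots,\lambda_{r-1})$. The vectors $\rho$ for $C_{r-1}$ and
$D_r$ differ only by a final zero, and each signed permutation of $r-1$
coordinates extends to an element of the Weyl group of $D_r$. So the
condition in \eqref{eq:orth} for $C_{r-1}$ again forces $\lambda=0$ and
$x=1$. This gives the required values.

Suppose $\|\lambda\|\geq m$. Put $\zeta=e^{2\pi i/p}$, and let
$g_0\in\SO_{n-1}(\mathbb C)$ have the eigenvalues $\zeta^j$, $|j|\leq r-1$.
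It is regular in both $\SO_{n-1}$ and $\SO_n$. By \eqref{eq:verlinde},
$\ch W(g_0)=0$. For $\nu$ inside the fundamental alcove of $\SO_{n-1}$,
\[
 \chi_\nu(g_0)=\prod_{\beta>0}
 \frac{\sin(\pi\langle\nu+\rho,\beta^\vee\rangle/p)}
      {\sin(\pi\langle\rho,\beta^\vee\rangle/p)}>0 .
\]
Formula \eqref{eq:verlinde} for $\SO(V')$ now shows that no such $L(\nu)$
is a summand of $W^+\oplus W^-$. By the same formula, $\ch W^+$ and
$\ch W^-$ vanish at all regular elements of order $p$ in
$\SO_{n-1}(\mathbb C)$. These are the points that contribute to
$\eps_{C_{r-1}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
For $0\leq a\leq2k$ put $W_a=\Sym^{\min(a,2k-a)}V$. Let $|\mu|=2s$. We
claim that $\dim A_\mu$ is the multiplicity of the trivial $G$-summand in
$W_{\mu_1}\otimes\dots\otimes W_{\mu_N}$. By
Proposition~\ref{prop:strings} we may assume that all $\mu_i\leq k$.
Lemma~\ref{lem:polar} and Proposition~\ref{prop:pairing} then identify
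$A_\mu$ with the $\fS_\mu$-invariants of $(V^{\otimes2s})^G/\cR_s$. This is
the space of $G$-invariants of $\bigotimes_i\Sym^{\mu_i}V$ modulo those
killed by every invariant functional. Its dimension is the multiplicity
claimed.

Put $f(t,g)=\sum_a\ch W_a(g)\,t^a$ for $g\in\Or_n(\mathbb C)$. This is the
unique palindromic polynomial of degree $2k$ congruent to
$\det(1-tg)^{-1}$ modulo $t^{k+1}$. For $n\geq3$, the Hilbert series in
$t^2$ is obtained by applying the functional of
Proposition~\ref{prop:mult} to the even part of $f(t,g)^N$.

Up to permutation and inversion of coordinates, the contributing points
are $(\zeta^j)_{j\in J}$, where $\zeta=e^{2\pi i/p}$ and $J$ is as in the
three sums of \eqref{eq:odd} and \eqref{eq:even}. In each sum the fraction
in parentheses is a palindromic polynomial of degree $2k$, congruent to
$\det(1-tg)^{-1}$ modulo $t^p$. It therefore equals $f(t,g)$. The roots
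$\pm e_i\pm e_j$ contribute $\prod(\kappa_i-\kappa_j)^2$. The short roots
of $B_r$ contribute $\pi_J(1)$, and the long roots of $C_{r-1}$ contribute
$\pi_J(1)\pi_J(-1)$. Each $J$ represents $|\mathcal W|$ points, except that
in type $D_r$ it represents $2|\mathcal W|$ points when $0\notin J$. This
proves both formulas for $n\geq3$. For $n=1$ we have $G=\{\pm1\}$, and
\eqref{eq:odd} follows directly from the claim.

For $n=2$, the multiplicity is half the sum of the dimension of the zero
weight space and the trace of a reflection. At $g=\operatorname{diag}(x,x^{-1})$
we have $f=\sum_{0\leq a,b<p}t^{a+b}x^{a-b}$, and at a reflection
$f=\sum_{0\leq a<p}t^{2a}$. Hence $\dim A_j=(\tau_j^2+\tau_j)/2$.
\end{proof}

\begin{example}[The square]
Let $k=2$ and $p\geq7$. The minimal generators are $\binom{N+5}6$ cubics
and a basis of the minors of size $p-3$. Modular relations thus begin at
$N=p-3$, whereas for $k=1$ they begin at $N=2p-2$.
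\end{example}

\begin{example}[Three generator degrees]
Let $p=7$ and $k=4$, so that $n=6$ and $m=4$. For $N=2$, over the integers,
\[
 (d_{12}^2-4d_{11}d_{22})^2D^4=9\cdot8\cdot7\cdot6\,D^2 .
\]
Modulo $7$ this is a relation of degree four, although all relations in
characteristic zero have degree at least five. Together with eight of the
eleven quintics $q_\alpha$ it generates $\fa$ minimally. The Hilbert
function is $(1,3,6,10,14,10,6,3,1)$. For $N\geq13$ there are minimal
generators in each of the degrees $4$, $5$ and $7$.
\end{example}

\begin{example}[The cube in characteristic five]
Here $n=4$. For $N=1,2,3,4$, formula \eqref{eq:even} gives
$\dim A=4,30,330,4438$. The values in characteristic zero are
$4,30,330,4719$.
\end{example}

\section{Multiplication by linear forms}

Proposition~\ref{prop:strings} reduces multiplication by $\ell$ to
monomial complete intersections, whose Lefschetz properties are known
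\cite{Cook,KMRR}. The cases we need have a short proof, which we include.

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
The case $k=0$ is trivial. For $p=2$ and $k=1$ we found $A=B_0$, so the
decomposition of Proposition~\ref{prop:strings} is available for every
$p$. As a graded $K[\ell]$-module, $B_\nu$ is the $\SL_2$-module
$\bigotimes_i\Sym^{k-\nu_i}K^2$, with $\ell$ acting as the raising
operator. Elements of degree $j$ in $A$ have weight $2j-Nk$. In particular
the Hilbert function of $A$ is symmetric and unimodal about $Nk/2$.

Since $k<p$, these tensor products are tilting modules. So $A$ is a sum of
indecomposable tilting modules $T(a)$ with $a\leq Nk$. For $a\leq p-1$,
the module $T(a)=\Sym^aK^2$ is a single Jordan block of $\ell$, centred at
degree $Nk/2$. For $a\geq p-1$ it is projective over the first Frobenius
kernel \cite[II.E.8]{Jantzen}, and hence free over $K[\ell]/(\ell^p)$.

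If $Nk<p$, all blocks are centred, so every power of $\ell$ has maximal
rank. Suppose $Nk\leq2p-2$. On a centred block the kernel of $\ell$ lies
in degree at least $Nk/2$. On a free summand it lies in $\ell^{p-1}A$, so
in degree at least $p-1\geq Nk/2$. Thus $\ell$ is injective on $A_j$ for
$j<Nk/2$. The $B_\nu$ are Gorenstein with a common centre, so by duality
$\ell$ maps onto $A_j$ for $j>Nk/2$. This is the weak property.

Conversely, the $p$th power of each partial derivative is zero, so $L^p=0$
for every $L\in A_1$. If $Nk\geq p$, then $L^{Nk}:A_0\to A_{Nk}$ is the
zero map between two lines, and the strong property fails. If
$Nk\geq2p-1$, then $\dim A_j\leq\dim A_{j+1}$ for all $j\leq p-1$. A weak
Lefschetz form $L$ would be injective in all these degrees, which
contradicts $L^p=0$.
\end{proof}

\end{document}
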